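\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\NT}[1]{\varphi_{\angle}^{-1}(#1)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

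\title{Escaping radii of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every inner holomorphic map from the disc to a hyperbolic Riemann surface of infinite area escapes to infinity along a set of radii of Hausdorff dimension one. This was known for planar targets by the work of Fern\'andez and Nicolau, and for covering maps by the work of Fern\'andez and Meli\'an. Our approach rests on a general transfer principle: for any inner function and any Borel subset $E$ of the circle, the radii whose images converge non-tangentially to a point of $E$ form a set of dimension at least $\dim E$.
\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface $R$ is \emph{hyperbolic} if its universal cover is the unit disc $\DD$. Such a surface carries a complete conformal metric of curvature $-1$. A holomorphic map $f : \DD \to R$ is called \emph{inner} if the curve $r \mapsto f(r\zeta)$ has no limit in $R$ as $r \to 1$, for almost every point $\zeta$ of the unit circle $\TT$. Examples include the classical inner functions (where $R = \DD$), universal covering maps, and compositions of the two.

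We will be interested in the radii along which $f$ goes to infinity. Let $\Esc(f)$ be the set of points $\zeta \in \TT$ such that $f(r\zeta)$ eventually leaves every compact subset of $R$. Given an end $\en$ of the surface $R$, let $\Esc(f,\en)$ be the subset where $f(r\zeta)$ converges to $\en$. If Brownian motion on $R$ is recurrent then these sets have Lebesgue measure zero, and their size is measured by the Hausdorff dimension.

Two cases are well understood. Fern\'andez and Meli\'an \cite{FM01} proved that $\dim \Esc(f) = 1$ when $f$ is the universal covering map of a surface of infinite area. Here the radii are mapped to geodesics. Fern\'andez and Nicolau \cite{FN98} obtained radial limits on a set of dimension one for arbitrary holomorphic maps, provided that the target is a plane domain with infinite complement. These works leave open the problem of a general inner map into a general surface of infinite area.\footnote{We recall this question as being raised by Fern\'andez and Meli\'an, but have not been able to check the original wording. We know of no earlier solution.} Our main result settles it.

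\begin{theorem}
\label{intro:main}
Let $R$ be a hyperbolic Riemann surface of infinite area and let $f : \DD \to R$ be an inner holomorphic map. Then:
\begin{enumerate}
\item The set $\Esc(f)$ meets every open arc of $\TT$ in a set of Hausdorff dimension $1$.
\item If $\en$ is a recurrent end of infinite area then $\dim \Esc(f,\en) = 1$.
\end{enumerate}
\end{theorem}

The terminology for ends is given in Definition \ref{def:ends}. Every end of a recurrent surface is recurrent. No assumption is made on the genus or the injectivity radius of $R$, nor on the critical points of $f$. The first part is sharp already for covering maps. The assumption of infinite area cannot be dropped, and dimension one cannot be improved to positive measure (see Theorem \ref{thm:FM}).

Here are two consequences in which inner maps do not appear.

\begin{cor}
\label{intro:examples}
In each of the following cases, radial limits exist on a set of Hausdorff dimension $1$:
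\begin{enumerate}
\item $f : \DD \to R$ is any holomorphic map into a hyperbolic Riemann surface of infinite area. The limits are taken in the one-point compactification of $R$.
\item $g$ is a meromorphic function on $\DD$, and there are infinitely many values $a$ such that all solutions of the equation $g = a$ have even multiplicity. The limits are taken in the Riemann sphere.
\end{enumerate}
\end{cor}

\subsection{Non-tangential preimages}

Theorem \ref{intro:main} is derived from a statement about classical inner functions. Let $\varphi : \DD \to \DD$ be inner. The \emph{non-tangential preimage} of a subset $E \subset \TT$ is
$$ \NT{E} = \{ \zeta \in \TT \: : \: \text{$\varphi(r\zeta)$ converges non-tangentially to a point of $E$} \}. $$
We emphasize that the Stolz angle is taken in the \emph{target} disc. In other words, the image of the radius is required to follow a geodesic ray at bounded hyperbolic distance.

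\begin{theorem}
\label{intro:transfer}
Let $\varphi : \DD \to \DD$ be an inner function. Every Borel subset $E \subset \TT$ satisfies
$$ \dim \NT{E} \ge \dim E. $$
Moreover, for every open arc $I \subset \TT$ there is a non-empty open subset $W \subset \TT$ such that $\dim (I \cap \NT{E}) \ge \dim (W \cap E)$ for every Borel subset $E \subset \TT$.
\end{theorem}

This is a transfer principle. Consider any property of geodesic rays on a hyperbolic surface which is insensitive to bounded perturbations and to the speed of travel. A lower bound for the dimension of the set of rays with that property passes from the covering map to all inner maps.

\subsection{Method of proof}

Fix a point $\xi \in \TT$ and send it to infinity by a M\"obius map. This turns the inner function $\varphi$ into a self-map $F_\xi$ of the upper half-plane, which is essentially the Cauchy transform of a \emph{singular} measure. We look for vertical lines along which $F_\xi$ tends to infinity while $|F_\xi|$ stays comparable to $\Im F_\xi$.

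Such lines are found by a stopping time argument. By singularity, the intervals where the density of the measure first increases by a large factor $L$ have total relative length of order $1/L$. By Kolmogorov's weak type inequality, the set where $|F_\xi|$ is much larger than this density cannot swallow all of them. Iteration gives a Cantor set of suitable lines. The main point is that each step loses only an \emph{absolute} factor, however large $L$ is. As a result the Cantor set carries a measure dominated by $\Im F_\xi$ up to an arbitrarily small power of the scale; see Theorem \ref{thm:cantor}.

This Cantor set may well consist of a single point. Dimension appears only upon letting $\xi$ vary in $E$ and averaging against a Frostman measure. That is done in \S\ref{sec:transfer}.

For the second part of Theorem \ref{intro:main} we need many geodesics converging to a prescribed end. A recurrent region with compact boundary and infinite area has no spectral gap, so that its fundamental group has critical exponent one. We apply this to smaller and smaller neighborhoods of the end in \S\ref{sec:ends}.

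\subsection{Related works}

Fern\'andez and Nicolau \cite{FN98} prove two theorems. The first says that a holomorphic function omitting infinitely many values has radial limits on a set of dimension one. It is the case of Corollary \ref{intro:examples}.(2) where the equations $g=a$ have no solutions. The second says that if the values omitted by an inner function accumulate at a point $b \in \DD$, then $b$ is its radial limit on a set of dimension one. It is a special case of Theorem \ref{intro:main}.(2); see Example \ref{example:ends}.

The theorem of Fern\'andez and Meli\'an \cite{FM01} has been extended in various directions, for instance by G\"onye \cite{Gon08}, by Meli\'an, Rodr\'iguez and Tour\'is \cite{MRT19} and by Mj and Yang \cite{MY25}. These extensions concern geodesics. The scheme of \S\ref{sec:ends}, in which geodesics linger in a subsurface of large critical exponent before moving on to the next one, comes from \cite{FM01} and is also used in \cite{MY25}.

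The inequality $\dim \varphi^{-1}(E) \ge \dim E$ for the ordinary preimage under the boundary map is due to Fern\'andez and Pestana \cite{FP92}; see also \cite{LNS18}. It gives no control on the manner of approach, and a curve converging tangentially to an escaping direction need not escape. We do use their idea of composing the Poisson integral of a Frostman measure with $\varphi$. The same authors show in \cite{FP96} that the radii with \emph{bounded} image have dimension at least the critical exponent of the target surface.

Stopping time constructions of Cantor sets of radii go back to the work of Makarov \cite{Mak90} on Bloch functions and of Rohde \cite{Roh96} on inner functions. The singular measures mentioned above are those of Clark \cite{Cla72} and Aleksandrov \cite{Ale87}. The relative growth of the real and imaginary parts of a Cauchy transform along \emph{typical} vertical lines was studied by Jones and Poltoratski \cite{JP04}.

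\section{Inner functions and Herglotz functions}
\label{sec:prelim}

In this section we set up notation and recall some classical facts. The upper half-plane is denoted by $\HH$, the hyperbolic distance by $d$, and the Lebesgue measure of a set $X$ by $|X|$.

\subsection{Herglotz functions}

A \emph{Herglotz function} is a holomorphic map $F : \HH \to \HH$. It has a unique representation
\begin{equation}
\label{eq:herglotz}
F(z) = a + bz + \int_\RR \left( \frac{1}{t-z} - \frac{t}{1+t^2} \right) \dd\sigma(t)
\end{equation}
where $a \in \RR$, $b \ge 0$ and $\sigma$ is a positive measure with $\int (1+t^2)^{-1} \dd\sigma < \infty$. We call $\sigma$ the \emph{measure of $F$}. We will use the following standard properties; see e.g. \cite{Don74}.
\begin{itemize}
\item The measure $\sigma$ is singular if and only if $\Im F(x+iy) \to 0$ as $y \to 0$ for almost every $x \in \RR$.
\item If $\sigma$ vanishes on an open interval then $F$ extends holomorphically across that interval and is real on it.
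\item Locally uniform convergence of Herglotz functions implies vague convergence of their measures.
\end{itemize}

The functions $\log |w|$ and $\log \Im w$ are $1$-Lipschitz on $(\HH,d)$. So the Schwarz--Pick lemma gives
\begin{equation}
\label{eq:harnack}
|F(z)| \le e^{d(z,w)} |F(w)| \quad \text{and} \quad \Im F(z) \le e^{d(z,w)} \Im F(w)
\end{equation}
for all $z,w \in \HH$. Note that $d(x+iy,x'+iy) \le |x-x'|/y$.

\begin{notation}
Let $Q \subset \RR$ be a bounded interval of the form $[u,v)$ with center $x_Q$. We write
$$ z_Q = x_Q + i|Q| \quad \text{and} \quad \rho(Q) = \frac{\sigma(Q)}{|Q|}. $$
The closed interval with center $x_Q$ and length $4|Q|$ is denoted by $4Q$. The \emph{dyadic subintervals} of $Q$ are the half-open intervals obtained from $Q$ by repeated bisection, including $Q$ itself.
\end{notation}

Taking imaginary parts in \eqref{eq:herglotz}, we see that if $x \in Q$ and $|Q|/2 \le y \le |Q|$ then
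\begin{equation}
\label{eq:density}
\Im F(x+iy) \ge \frac{y \, \sigma(Q)}{|Q|^2+y^2} \ge \frac{2}{5} \rho(Q).
\end{equation}

The next result is the maximal form of Kolmogorov's weak type inequality. A short proof is included in Appendix \ref{appendix}.

\begin{theorem}
\label{thm:weak type}
There is an absolute constant $A$ such that every finite positive measure $\nu$ on $\RR$ and every $s > 0$ satisfy
$$ \left| \left\{ x \in \RR \: : \: \sup_{y > 0} \left| \int_\RR \frac{\dd\nu(t)}{t-x-iy} \right| > s \right\} \right| \le \frac{A \, \nu(\RR)}{s}. $$
\end{theorem}

\subsection{The measures of an inner function}
\label{sub:clark}

A curve in $\DD$ converges non-tangentially to $\xi \in \TT$ if and only if it converges to $\xi$ and stays at bounded hyperbolic distance from the radius $[0,\xi)$. Two geodesic rays with the same endpoint stay at bounded distance from each other, and holomorphic maps do not increase hyperbolic distances. Hence the radius in the definition of $\NT{E}$ may be replaced by any geodesic ray ending at $\zeta$.

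This allows us to move the source to the half-plane by a M\"obius map, and to use vertical lines instead of radii. Hausdorff dimension is not affected. From now until the end of \S\ref{sec:transfer}, we regard an inner function as a holomorphic map $\varphi : \HH \to \DD$ whose boundary values have modulus one almost everywhere. Accordingly $\NT{E}$ is a subset of $\RR$.

\begin{notation}
For each $\xi \in \TT$ consider the Herglotz function
$$ F_\xi = i \, \frac{\xi + \varphi}{\xi - \varphi} $$
and let $\sigma_\xi$ be its measure. For an open interval $I \subset \RR$ denote
$$ W(I) = \{ \xi \in \TT \: : \: \sigma_\xi(I) > 0 \}. $$
\end{notation}

A computation gives
\begin{equation}
\label{eq:poisson}
\Im F_\xi = \frac{1-|\varphi|^2}{|\xi - \varphi|^2} \quad \text{and} \quad \frac{|F_\xi|}{\Im F_\xi} = \frac{|\xi+\varphi| \, |\xi-\varphi|}{1-|\varphi|^2}.
\end{equation}
Therefore $\varphi$ converges non-tangentially to $\xi$ along a given curve if and only if $F_\xi$ tends to infinity along that curve with $|F_\xi| / \Im F_\xi$ bounded.

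\begin{lemma}
\label{lemma:clark}
The measure $\sigma_\xi$ is singular for every $\xi \in \TT$, and it is zero for at most one $\xi$. For every open interval $I$ the set $W(I)$ is open and non-empty.
\end{lemma}

\begin{proof}
The bounded holomorphic function $\xi - \varphi$ is not identically zero, so its boundary values are non-zero almost everywhere. By \eqref{eq:poisson} the boundary values of $\Im F_\xi$ vanish almost everywhere, which means that $\sigma_\xi$ is singular. If $\sigma_\xi = 0$ then $F_\xi(z) = a+bz$ with $b > 0$. In that case $\xi$ is determined as the limit of $\varphi(iy)$ as $y \to \infty$.

The map $\xi \mapsto \sigma_\xi$ is vaguely continuous, so $W(I)$ is open. Suppose that $1 \notin W(I)$. Then $F_1$ extends across $I$ with real values, and $\varphi = (F_1-i)/(F_1+i)$ extends continuously to $I$ with values in $\TT$. Pick $x \in I$ and put $\xi = \varphi(x)$. The function $F_\xi$ is unbounded near $x$. Hence $\xi \in W(I)$.
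\end{proof}

\section{Non-tangential growth of Herglotz functions}
\label{sec:growth}

Throughout this section $F$ is a Herglotz function whose measure $\sigma$ is singular. Our goal is to construct a Cantor set of vertical lines along which $F$ tends to infinity non-tangentially.

\subsection{Balanced intervals}

We single out the intervals whose own mass accounts for the size of $F$ above them.

\begin{definition}
Let $B \ge 1$. An interval $Q$ is \emph{$B$-balanced} if $|F(z_Q)| \le B \rho(Q)$.
\end{definition}

Every interval of positive $\sigma$-measure is $B$-balanced for some $B$. The following lemma is the inductive step of the construction. It is essential that the constants $c$ and $K$ depend on neither $B$ nor $L$.

\begin{lemma}
\label{lemma:step}
There are absolute constants $0 < c < 1 < K$, and for each $B \ge 1$ a constant $L_0(B) \ge 8B$, with the following property. Let $Q$ be a $B$-balanced interval and let $L \ge L_0(B)$. Then there is a finite family $\mathcal{C}(Q)$ of intervals such that:
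\begin{enumerate}
\item Each $J \in \mathcal{C}(Q)$ is $K$-balanced, and satisfies $\rho(J) \ge L\rho(Q)$ and $|J| \le \frac{2B}{L}|Q|$.
\item The intervals $4J$ for $J \in \mathcal{C}(Q)$ are pairwise disjoint and contained in $4Q$.
\item $\sum_{J \in \mathcal{C}(Q)} |J| \ge \frac{c}{L}|Q|$.
\item If $J \in \mathcal{C}(Q)$, $x \in 4J$ and $|J| \le y \le |Q|$ then
$$ \Im F(x+iy) \ge c\rho(Q) \quad \text{and} \quad |F(x+iy)| \le KL\rho(Q). $$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N \ge 1$ be the least integer with $2^N \ge 2B$. We will prove the lemma with
$$ c = \frac{1}{250}, \quad K = e^3(16A+1) \quad \text{and} \quad L_0(B) = (6N+3)B. $$
The statement is invariant under replacing $F(z)$ by $\lambda F(uz+v)$ with $\lambda,u > 0$ and $v \in \RR$. So we may assume that $Q = [-\frac12,\frac12)$ and $\sigma(Q) = 1$. The assumption now reads $|F(i)| \le B$. In terms of \eqref{eq:herglotz} it gives
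\begin{equation}
\label{eq:normalized}
|a| \le B \quad \text{and} \quad b + \int_\RR \frac{\dd\sigma(t)}{1+t^2} \le B.
\end{equation}
In particular $\sigma([-1,1)) \le 2B$.

Our first task is to localize. Consider the intervals $P_j = [-s_j,s_j)$ where $s_j = \frac12 + \frac{j}{2N}$ and $0 \le j \le N$. Since $\sigma(P_0) = 1$ and $\sigma(P_N) \le 2^N$, there is some $j < N$ with $\sigma(P_{j+1}) \le 2\sigma(P_j)$. Write $P = P_j$, $P^+ = P_{j+1}$ and $m = \sigma(P)$. Then
$$ 1 \le |P| \le 2, \quad 1 \le m \le 2B \quad \text{and} \quad \sigma(P^+) \le 2m. $$
Let $G(z) = \int_{P^+} (t-z)^{-1} \dd\sigma(t)$. By \eqref{eq:herglotz} we have
$$ F(z) - G(z) = a + bz - \int_{P^+} \frac{t \dd\sigma(t)}{1+t^2} + \int_{\RR \setminus P^+} \left( z + \frac{1+z^2}{t-z} \right) \frac{\dd\sigma(t)}{1+t^2}. $$
Suppose that $z = x+iy$ with $x \in P$ and $0 < y \le 1$. Then $|z|^2 \le 2$, and $|t-z| \ge \frac{1}{2N}$ for all $t \notin P^+$. It follows from \eqref{eq:normalized} that $|F(z)-G(z)| \le (6N+3)B \le L$. Let $X$ be the set of points $x \in \RR$ where $\sup_{y>0} |G(x+iy)| > 16AL$. Theorem \ref{thm:weak type} gives
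\begin{equation}
\label{eq:bad set}
|X| \le \frac{m}{8L},
\end{equation}
and we have
\begin{equation}
\label{eq:upper}
|F(x+iy)| \le (16A+1)L \quad \text{for all $x \in P \setminus X$ and $0 < y \le 1$.}
\end{equation}

Next we run the stopping time. Note that $\frac12 \le \rho(P) \le 2B \le L$. Consider the maximal dyadic subintervals $J$ of $P$ with $\rho(J) \notin [\frac14,L]$. They are pairwise disjoint. Call such an interval \emph{light} if $\rho(J) < \frac14$ and \emph{heavy} if $\rho(J) > L$.

Let $Z \subset P$ be the set of points lying in no light or heavy interval. Every dyadic subinterval meeting $Z$ has density at most $L$. It follows that the restriction of $\sigma$ to $Z$ is absolutely continuous. As $\sigma$ is singular we get $\sigma(Z) = 0$. The light intervals have total mass at most $|P|/4 \le m/2$. Hence the heavy intervals have total mass at least $m/2$.

The dyadic parent of a heavy interval $J$ has density at most $L$, so that $\rho(J) \le 2L$. Thus the total length of the heavy intervals is at least $\frac{m}{4L}$. By \eqref{eq:bad set}, those heavy intervals which are not contained in $X$ have total length at least $\frac{m}{8L} \ge \frac{1}{8L}$. Choose finitely many of them with total length at least $\frac{1}{16L}$, and apply the Vitali covering lemma to the corresponding intervals $4J$. We obtain a subfamily $\mathcal{C}(Q)$ for which the intervals $4J$ are pairwise disjoint and
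$$ \sum_{J \in \mathcal{C}(Q)} |J| \ge \frac{1}{12} \cdot \frac{1}{16L} \ge \frac{c}{L}. $$
This proves (3). Each $J \in \mathcal{C}(Q)$ is contained in $[-1,1]$ and satisfies $|J| \le \sigma(J)/L \le 2B/L \le \frac14$. Hence $4J \subset [-2,2] = 4Q$, which proves (2).

To verify (4), let $J \in \mathcal{C}(Q)$ and $|J| \le y \le 1$. Pick a point $x_0 \in J \setminus X$. There is a dyadic subinterval $J'$ of $P$ containing $J$ with $|J'|/2 \le y \le |J'|$. The maximality of $J$ implies that $\rho(J') \ge \frac14$. So \eqref{eq:density} and \eqref{eq:upper} give
$$ \Im F(x_0+iy) \ge \frac{1}{10} \quad \text{and} \quad |F(x_0+iy)| \le (16A+1)L. $$
Every point $x \in 4J$ satisfies $|x-x_0| \le 3y$. We conclude from \eqref{eq:harnack} that $\Im F(x+iy) \ge e^{-3}/10 \ge c$ and $|F(x+iy)| \le KL$, as required. In particular $|F(z_J)| \le KL \le K\rho(J)$. This completes the proof of (1) as well.
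\end{proof}

\subsection{The Cantor set}

We now iterate Lemma \ref{lemma:step}.

\begin{theorem}[Non-tangential growth]
\label{thm:cantor}
Let $F$ be a Herglotz function with singular measure $\sigma$. Let $Q_0$ be an interval with $\sigma(Q_0) > 0$ and let $\varepsilon > 0$. There are a compact subset $Y \subset 4Q_0$, a non-zero finite measure $\tau$ on $Y$ and a constant $C$ such that:
\begin{enumerate}
\item For every $x \in Y$ we have $F(x+iy) \to \infty$ as $y \to 0$, and
$$ |F(x+iy)| \le C \Im F(x+iy) \quad \text{for all $0 < y \le |Q_0|$.} $$
\item For every $x \in \RR$ and $0 < y \le |Q_0|$ we have
$$ \tau([x-y,x+y]) \le C y^{1-\varepsilon} \Im F(x+iy). $$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B \ge K$ such that $Q_0$ is $B$-balanced. Then take $L \ge L_0(B)$ so large that
\begin{equation}
\label{eq:choice of L}
c^{-1} \le \left( \frac{L}{2B} \right)^{\varepsilon}.
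\end{equation}
Every $K$-balanced interval is $B$-balanced, so Lemma \ref{lemma:step} can be applied repeatedly with these fixed values of $B$ and $L$. Set $\mathcal{G}_0 = \{Q_0\}$ and $\mathcal{G}_{n+1} = \bigcup_{Q \in \mathcal{G}_n} \mathcal{C}(Q)$. We refer to the members of $\mathcal{C}(Q)$ as the children of $Q$. Each $Q \in \mathcal{G}_n$ satisfies
\begin{equation}
\label{eq:generation}
\rho(Q) \ge L^n \rho(Q_0) \quad \text{and} \quad |Q| \le \left( \frac{2B}{L} \right)^n |Q_0|.
\end{equation}
Define
$$ Y = \bigcap_{n \ge 0} \bigcup_{Q \in \mathcal{G}_n} 4Q. $$
For each $x \in Y$ and each $n$ there is a unique interval $Q_n(x) \in \mathcal{G}_n$ with $x \in 4Q_n(x)$. Given $0 < y \le |Q_0|$, let $n = n(x,y)$ be the index for which $|Q_{n+1}(x)| < y \le |Q_n(x)|$. Lemma \ref{lemma:step}.(4) gives
\begin{equation}
\label{eq:along line}
\Im F(x+iy) \ge cL^n \rho(Q_0) \quad \text{and} \quad |F(x+iy)| \le \frac{KL}{c} \Im F(x+iy).
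\end{equation}
Since $n(x,y) \to \infty$ as $y \to 0$, this proves (1).

Let $\tau$ be the measure on $Y$ of total mass $\sigma(Q_0)$ which divides the mass of each interval among its children in proportion to their lengths. Namely
$$ \tau(4J) = \frac{|J|}{\sum_{J' \in \mathcal{C}(Q)} |J'|} \, \tau(4Q) \quad \text{for all $J \in \mathcal{C}(Q)$.} $$
By Lemma \ref{lemma:step}.(3) and induction, every $J \in \mathcal{G}_n$ satisfies
\begin{equation}
\label{eq:tau}
\tau(4J) \le (L/c)^n \rho(Q_0) |J|.
\end{equation}

Fix $x \in \RR$ and $0 < y \le |Q_0|$. Consider a point $x' \in Y \cap [x-y,x+y]$ and write $n = n(x',y)$ and $J = Q_{n+1}(x')$. By \eqref{eq:choice of L} and \eqref{eq:generation} we have $c^{-n} \le (|Q_0|/y)^\varepsilon$. Combining this with \eqref{eq:tau}, \eqref{eq:along line} and \eqref{eq:harnack} we get
$$ \tau(4J) \le L c^{-n-2} |J| \Im F(x'+iy) \le \frac{eL}{c^2} \left( \frac{|Q_0|}{y} \right)^{\varepsilon} |J| \Im F(x+iy). $$
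Each interval $J$ arising in this way has length less than $y$, while its parent has length at least $y$. So none of them is a descendant of another, and the intervals $4J$ are pairwise disjoint. They cover $Y \cap [x-y,x+y]$ and are contained in $[x-5y,x+5y]$. Hence $\sum |J| \le 3y$. Summing the last displayed inequality over these intervals proves (2).
\end{proof}

\section{Dimension of non-tangential preimages}
\label{sec:transfer}

In this section we let the target point vary. Fix an inner function $\varphi : \HH \to \DD$ and keep the notation of \S\ref{sub:clark}.

Given a finite measure $\mu$ on $\TT$ and $0 < s < 1$, denote
$$ \|\mu\|_s = \sup_J \frac{\mu(J)}{|J|^s} $$
where $J$ ranges over all arcs. By Frostman's lemma \cite[Theorem 8.8]{Mat95}, a Borel set of dimension greater than $s$ carries a probability measure $\mu$ with $\|\mu\|_s < \infty$. Conversely, a set carrying such a measure has dimension at least $s$.

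\begin{prop}
\label{prop:local transfer}
Let $I \subset \RR$ be a bounded open interval and let $E \subset W(I)$ be a Borel subset. Then $\dim (I \cap \NT{E}) \ge \dim E$.
\end{prop}

\begin{proof}
Write $Z = I \cap \NT{E}$ and assume towards contradiction that $\dim Z < \dim E$. Choose $s$ and $\varepsilon > 0$ with $\dim Z < s - \varepsilon < s < \dim E$. Let $\mu$ be a probability measure on $E$ with $\|\mu\|_s < \infty$. Splitting the circle according to the dyadic size of $|\xi - w|$ shows that
$$ \int_\TT \frac{1-|w|^2}{|\xi-w|^2} \dd\mu(\xi) \le C_1 (1-|w|)^{s-1} \quad \text{for all $w \in \DD$.} $$
If $x \in I$ and $0 < y \le 1$ then $d(i,x+iy) \le \log(1/y) + C_2$. By the Schwarz--Pick lemma it follows that $1-|\varphi(x+iy)| \ge y/C_3$. Together with \eqref{eq:poisson} this gives
\begin{equation}
\label{eq:average}
\int_\TT \Im F_\xi(x+iy) \dd\mu(\xi) \le C_4 y^{s-1} \quad \text{for all $x \in I$ and $0 < y \le 1$.}
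\end{equation}

The $(s-\varepsilon)$-dimensional Hausdorff measure of $Z$ is zero. So there is a sequence of intervals $I_k = [x_k-y_k,x_k+y_k]$ with $x_k \in I$, $0 < y_k \le 1$ and $\sum_k y_k^{s-\varepsilon} < \infty$, such that each point of $Z$ belongs to infinitely many of them. By \eqref{eq:average} we have
$$ \int_\TT \sum_k y_k^{1-\varepsilon} \Im F_\xi(x_k+iy_k) \dd\mu(\xi) \le C_4 \sum_k y_k^{s-\varepsilon} < \infty. $$
Fix a point $\xi \in E$ where the integrand is finite.

The measure $\sigma_\xi$ is singular and satisfies $\sigma_\xi(I) > 0$. Choose an interval $Q_0$ with $4Q_0 \subset I$ and $\sigma_\xi(Q_0) > 0$. Let $Y$ and $\tau$ be given by Theorem \ref{thm:cantor} applied to $F_\xi$, $Q_0$ and $\varepsilon$. The first part of that theorem implies that $Y \subset I \cap \NT{\{\xi\}} \subset Z$. The second part applies to all but finitely many of the intervals $I_k$, and implies that $\sum_k \tau(I_k) < \infty$. Every point of $Y$ lies in infinitely many $I_k$, so $\tau(Y) = 0$ by the Borel--Cantelli lemma. This is a contradiction.
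\end{proof}

\begin{remark}
Theorem \ref{thm:cantor} was used for a single value of $\xi$. For this reason we need neither uniformity of the constant $C$ nor measurable dependence of $\tau$ on $\xi$.
\end{remark}

\section{Ends and escaping geodesics}
\label{sec:ends}

Let $R = \DD/\Gamma$ be a hyperbolic Riemann surface, where $\Gamma$ is a torsion-free Fuchsian group, and let $\pi : \DD \to R$ be the covering map. This section deals with the sets $\Esc(\pi)$ and $\Esc(\pi,\en)$. They are Borel and $\Gamma$-invariant. The first is described by the following trichotomy, in which the words transient and recurrent refer to Brownian motion.

\begin{theorem}[Fern\'andez--Meli\'an \cite{FM01}]
\label{thm:FM}
If $R$ has finite area then $\Esc(\pi)$ is at most countable. If $R$ is transient then $\Esc(\pi)$ has full measure. If $R$ is recurrent and has infinite area then $\Esc(\pi)$ has measure zero and Hausdorff dimension $1$.
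\end{theorem}

We will prove a version of this for a single end. It is needed only for the second part of Theorem \ref{intro:main}.

\subsection{Recurrent ends}

Recall that an \emph{end} $\en$ of $R$ assigns to each compact subset of $R$ an unbounded component of its complement, compatibly with inclusions. These components are the \emph{neighborhoods} of $\en$. A curve \emph{converges to $\en$} if it eventually stays in each of them.

\begin{definition}
\label{def:ends}
An end has \emph{infinite area} if all of its neighborhoods do. It is \emph{recurrent} if it has a neighborhood $U$ such that Brownian motion started at any point of $U$ almost surely exits $U$.
\end{definition}

\begin{example}
\label{example:ends}
Let $b_k \in \DD$ be distinct points converging to a point $b \in \DD$, and let $R$ be the complement of $\{b,b_1,b_2,\ldots\}$ in $\DD$. The end at $b$ has infinite area since cusps accumulate to it. It is recurrent since countable sets are polar. An inner function omitting all the values $b_k$ also omits $b$, being an open map, and is therefore an inner map into $R$. So Theorem \ref{intro:main}.(2) contains the theorem on inner functions in \cite{FN98}.
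\end{example}

For the rest of this section $\en$ is a recurrent end of infinite area. We first straighten its neighborhoods. In general the obstruction to doing so is the presence of half-planes (compare \cite{AR04}), and recurrence rules these out.

\begin{lemma}
\label{lemma:neighborhoods}
There are neighborhoods $V_1 \supset V_2 \supset \cdots$ of $\en$, each bounded by a simple closed geodesic, such that every compact subset of $R$ is disjoint from $V_n$ for all large $n$.
\end{lemma}

\begin{proof}
No neighborhood of $\en$ is an annulus. Indeed, an annular end is conformally either a puncture or a boundary circle. The former has finite area and the latter is not recurrent.

Using a canonical exhaustion of $R$ (see \cite{AS60}), choose neighborhoods $U_n$ of $\en$ which leave every compact set, such that $\overline{U_{n+1}} \subset U_n$ and each boundary $c_n = \partial U_n$ is a smooth simple closed curve. As $\en$ is not annular, we may pass to a subsequence in which the curves $c_n$ are pairwise non-homotopic and none of them bounds a disc or a punctured disc. Their geodesic representatives $\gamma_n$ are then simple and pairwise disjoint, and for each $n$ a compactly supported isotopy carries $c_n \cup c_{n+1}$ to $\gamma_n \cup \gamma_{n+1}$; see \cite[\S1.6 and Appendix]{Bus92}. Let $V_n$ be the component of $R \setminus \gamma_n$ corresponding to $\en$. Then $\overline{V_{n+1}} \subset V_n$ and the set $V_n \setminus U_n$ is bounded. A given closed geodesic misses $c_n$ for all large $n$, so it crosses only finitely many of the $\gamma_n$.

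Assume towards contradiction that some compact set meets all the $V_n$. Then the sets $\overline{V_n}$ have a common point, and a path from this point to $\gamma_1$ meets every $\gamma_n$. So there are lifts $\ell_n \subset \DD$ of the geodesics $\gamma_n$ which converge along a subsequence to a geodesic line $\ell$. These lifts are pairwise disjoint, so none of them crosses $\ell$. Along a further subsequence they lie in one of the two open half-planes bounded by $\ell$. Let $H$ be the other half-plane.

We claim that the limit set $\Lambda$ of $\Gamma$ misses the open arc of $\TT$ bounding $H$. It certainly meets the opposite open arc, which contains endpoints of the lifts $\ell_n$. The pairs of fixed points of hyperbolic elements are dense in $\Lambda \times \Lambda$. So if the claim were false, the axis of some element of $\Gamma$ would cross $\ell$. It would then cross infinitely many $\ell_n$, which is impossible.

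By the claim, the connected set $\pi(H)$ misses every $\gamma_n$. Its closure contains $\pi(\ell) \subset \overline{V_{n+1}} \subset V_n$. Hence $\pi(H) \subset V_n$ for all $n$. The preimage in $\DD$ of the bounded set $V_n \setminus U_n$ accumulates on $\TT$ only at points of $\Lambda$. So for each $n$ there is a smaller half-plane $H_n \subset H$ with $\pi(H_n) \subset U_n$. Brownian motion started in $H_n$ stays there forever with positive probability. This contradicts the recurrence of $\en$.
\end{proof}

Discarding finitely many terms, we may assume that Brownian motion almost surely exits each $V_n$. Choose components $\widetilde V_n$ of $\pi^{-1}(V_n)$ with $\widetilde V_1 \supset \widetilde V_2 \supset \cdots$. These sets are convex. Let $\Gamma_n \le \Gamma$ be the stabilizer of $\widetilde V_n$ and let $\Lambda_n$ be its limit set. Then $\Gamma_{n+1} \le \Gamma_n$ and $\Lambda_{n+1} \subset \Lambda_n$.

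\subsection{Critical exponents}

We rely on two well-known results about a torsion-free Fuchsian group $G$ with critical exponent $\delta(G)$.
\begin{itemize}
\item The bottom of the spectrum of the Laplacian on $\DD/G$ equals $\frac14$ if $\delta(G) \le \frac12$, and equals $\delta(G)(1-\delta(G))$ otherwise \cite{Sul87}.
\item If $G$ is non-elementary, then the set of points $\xi \in \TT$ such that the radius $[0,\xi)$ stays at bounded distance from the orbit $G \cdot 0$ has Hausdorff dimension $\delta(G)$ \cite{BJ97,FM95}.
\end{itemize}

\begin{lemma}
\label{lemma:exponent}
$\delta(\Gamma_n) = 1$ for all $n$.
\end{lemma}

\begin{proof}
Write $V = V_n$. Let $S_1 \subset S_2 \subset \cdots$ be an exhaustion of $R$ by smooth compact subsurfaces containing $\partial V$ in their interiors. For $p \in V$, let $u_k(p)$ be the probability that Brownian motion started at $p$ hits $\partial V$ before exiting $S_k$. The function $u_k$ equals $1$ on $\partial V$, vanishes outside $S_k$ and is harmonic in between. By recurrence $u_k$ increases pointwise to $1$. By the Dirichlet principle $\int_V |\nabla u_k|^2 \le \int_V |\nabla u_1|^2 < \infty$.

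The surface $V = \widetilde V_n/\Gamma_n$ embeds isometrically in $\DD/\Gamma_n$. The difference $u_k - u_1$ vanishes on $\partial V$, so it extends by zero to a compactly supported Lipschitz function on $\DD/\Gamma_n$. These functions have bounded Dirichlet integrals. Their $L^2$-norms tend to infinity, since $V \setminus S_1$ has infinite area. Hence the bottom of the spectrum of $\DD/\Gamma_n$ is zero, and $\delta(\Gamma_n) = 1$.
\end{proof}

\subsection{Geodesics converging to a given end}

It remains to pass from each neighborhood to the next without losing dimension.

\begin{prop}
\label{prop:end}
If $\en$ is a recurrent end of infinite area then $\dim \Esc(\pi,\en) = 1$.
\end{prop}

\begin{proof}
Let $\xi \in g\Lambda_n$ for some $g \in \Gamma$. By convexity, a ray from a point of $g\widetilde V_n$ to $\xi$ stays in the closure of $g\widetilde V_n$. So $\pi(r\xi)$ is eventually within distance $1$ of $V_n$. In view of Lemma \ref{lemma:neighborhoods} we get
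\begin{equation}
\label{eq:intersection}
\bigcap_{n \ge 1} \Gamma \Lambda_n \subset \Esc(\pi,\en).
\end{equation}

Fix $0 < s < t < 1$. By Lemma \ref{lemma:exponent}, the second result quoted above and Frostman's lemma, there are compact subsets $X_n \subset \Lambda_n$ and probability measures $\nu_n$ on $X_n$ with $\|\nu_n\|_t < \infty$, such that all radii ending in $X_n$ stay within some fixed distance $D_n$ of the orbit $\Gamma_n \cdot 0$. We will construct finite subsets $T_n \subset \Gamma$ and probability measures $\mu_n$ on $T_nX_n$ satisfying
\begin{equation}
\label{eq:induction}
T_{n+1} \subset T_n\Gamma_n, \quad \|\mu_n\|_t < \infty \quad \text{and} \quad \|\mu_{n+1}\|_s \le (1+2^{-n}) \|\mu_n\|_s.
\end{equation}
This will suffice. Indeed, the closed sets $T_n\Lambda_n$ are then decreasing. Any weak-$*$ accumulation point $\mu$ of the measures $\mu_n$ is carried by their intersection and has $\|\mu\|_s < \infty$. By \eqref{eq:intersection} it follows that $\dim \Esc(\pi,\en) \ge s$, and $s < 1$ is arbitrary.

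Start with $T_1 = \{\mathrm{id}\}$ and $\mu_1 = \nu_1$. Assume that $T_n$ and $\mu_n$ have been defined. Below $C$ denotes constants which may depend on all the data chosen so far, but not on the point $\eta$, the arc $J$ or the small parameter $r$.

Let $\eta \in T_nX_n$ and $0 < r < 1$. We place a copy of a part of $\nu_{n+1}$ near $\eta$ at scale $r$. The radius $[0,\eta)$ stays within distance $C$ of $T_n\Gamma_n \cdot 0$. So there is an element $h \in T_n\Gamma_n$ with $d(h(0),(1-r)\eta) \le C$. Put $a = h^{-1}(0)$. Then $r/C \le 1-|a| \le Cr$ and $|h(0)-\eta| \le Cr$. All points $\omega,\omega' \in \TT$ satisfy
$$ |h(\omega)-h(0)| = \frac{1-|a|^2}{|\omega-a|} \quad \text{and} \quad |h(\omega)-h(\omega')| \ge \frac{1-|a|^2}{4} |\omega-\omega'|. $$
Fix $\kappa > 0$ such that every Euclidean disc of radius $\kappa$ has $\nu_{n+1}$-measure at most $\frac12$. Restrict $\nu_{n+1}$ to the set $\{|\omega-a| \ge \kappa\}$, normalize, and push forward by $h$. The resulting probability measure $\nu_{\eta,r}$ is carried by the points of $hX_{n+1}$ within distance $Cr$ of $\eta$, and satisfies
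\begin{equation}
\label{eq:copy}
\nu_{\eta,r}(J) \le C(|J|/r)^t \quad \text{for every arc $J$.}
\end{equation}

Take $r$ with $2\pi/r$ an integer and partition $\TT$ into arcs $I_j$ of length $r$. Whenever $\mu_n(I_j) > 0$ pick a point $\eta_j \in I_j \cap T_nX_n$. Define
$$ \mu_{n+1} = \sum_j \mu_n(I_j) \, \nu_{\eta_j,r} $$
and let $T_{n+1}$ consist of the corresponding elements $h$. Given an arc $J$, only those $I_j$ which are contained in the $Cr$-neighborhood $J^+$ of $J$ contribute to $\mu_{n+1}(J)$. By \eqref{eq:copy} we get
$$ \mu_{n+1}(J) \le \mu_n(J^+) \cdot \min \{ 1, C(|J|/r)^t \}. $$
Since $\|\mu_n\|_t < \infty$, this gives $\mu_{n+1}(J) \le C|J|^t$ for all arcs $J$. Consequently
$$ \frac{\mu_{n+1}(J)}{|J|^s} \le \begin{cases} C r^{(t-s)/2} & \text{if $|J| \le \sqrt r$,} \\ (1+C\sqrt r)^s \, \|\mu_n\|_s & \text{if $|J| \ge \sqrt r$.} \end{cases} $$
So \eqref{eq:induction} holds provided that $r$ is sufficiently small.
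\end{proof}

\section{Proof of the main results}

We put the pieces together and prove the statements made in the introduction.

\subsection{Classical inner functions}

\begin{proof}[Proof of Theorem \ref{intro:transfer}]
Move the source to the half-plane as in \S\ref{sub:clark}. Every open arc contains a bounded open interval $I \subset \RR$. The set $W = W(I)$ is open and non-empty by Lemma \ref{lemma:clark}. The second assertion of the theorem is Proposition \ref{prop:local transfer} applied to $W \cap E$.

By the same lemma, the union of the sets $W_k = W((-k,k))$ over all positive integers $k$ misses at most one point of $\TT$. Therefore
$$ \dim \NT{E} \ge \sup_k \dim (W_k \cap E) = \dim E, $$
which is the first assertion.
\end{proof}

\subsection{Inner maps into surfaces}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Write $R = \DD/\Gamma$ and lift $f$ to a holomorphic map $\varphi : \DD \to \DD$ with $f = \pi \circ \varphi$. Wherever $\varphi$ has a radial limit inside $\DD$, the map $f$ has a radial limit in $R$. So $\varphi$ is an inner function.

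Suppose that $\varphi(r\zeta)$ converges non-tangentially to $\xi$. Then there are numbers $\theta(r) \to 1$ such that $d(\varphi(r\zeta),\theta(r)\xi)$ is bounded. The distance in $R$ between $f(r\zeta)$ and $\pi(\theta(r)\xi)$ is bounded as well. Since $R$ is complete, if the latter points leave every compact set then so do the former, and if the latter converge to an end then the former converge to the same end. This shows that
\begin{equation}
\label{eq:inclusions}
\NT{\Esc(\pi)} \subset \Esc(f) \quad \text{and} \quad \NT{\Esc(\pi,\en)} \subset \Esc(f,\en).
\end{equation}
Part (2) now follows from Theorem \ref{intro:transfer} and Proposition \ref{prop:end}.

For part (1), by \eqref{eq:inclusions} and Theorem \ref{intro:transfer} it is enough to check that $\dim (W \cap \Esc(\pi)) = 1$ for every non-empty open subset $W \subset \TT$. If $R$ is transient then this is immediate from Theorem \ref{thm:FM}. If $R$ is recurrent then the limit set of $\Gamma$ is the whole circle, so that $\Gamma$ acts minimally on $\TT$. Finitely many translates of $W$ cover $\TT$, and one of them meets $\Esc(\pi)$ in a set of dimension $1$ by Theorem \ref{thm:FM}. The set $\Esc(\pi)$ is $\Gamma$-invariant, so the same is true for $W$.
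\end{proof}

\subsection{Radial limits}

\begin{proof}[Proof of Corollary \ref{intro:examples}]
If the map $f$ is not inner then it has radial limits in $R$ on a set of positive measure. Otherwise Theorem \ref{intro:main} applies. This proves (1).

For (2) we may assume that $g$ is non-constant. After composing with a M\"obius map, there are distinct values $a_k \in \CC$ with $a_k \to \infty$ such that all solutions of $g = a_k$ have even multiplicity. The function $g$ has no poles, for near a pole it would take every sufficiently large value with multiplicity one. Let $P$ be an entire function whose zeros are simple and are exactly the points $a_k$. All zeros of $P \circ g$ have even order, so $P \circ g = h^2$ for some holomorphic function $h$ on $\DD$. Thus $f = (g,h)$ is a holomorphic map into the Riemann surface
$$ R = \{ (z,w) \in \CC^2 \: : \: w^2 = P(z) \}. $$
This surface has infinite genus, hence it is hyperbolic and has infinite area. The projection $(z,w) \mapsto z$ is a proper map from $R$ to $\CC$. So $g$ has a radial limit in the Riemann sphere wherever $f$ has one in the one-point compactification of $R$. We conclude by part (1).
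\end{proof}

\appendix

\section{The weak type inequality}
\label{appendix}

Theorem \ref{thm:weak type} is classical; see e.g. \cite[Chapter III]{Gar07}. For positive measures it follows quickly from the usual harmonic majorization argument, which we reproduce in the form needed here.

\begin{proof}[Proof of Theorem \ref{thm:weak type}]
We may assume that $\nu \neq 0$. The function $G(z) = \int (t-z)^{-1} \dd\nu(t)$ has positive imaginary part on $\HH$. Consider the harmonic function
$$ u = \Re \frac{G}{G+is} = \frac{|G|^2 + s \Im G}{|G|^2 + 2s \Im G + s^2}. $$
It takes values in $(0,1)$, and $u > \frac12$ exactly where $|G| > s$. Being bounded, $u$ is the Poisson integral of a function $h \ge 0$ on $\RR$. We have $yG(iy) \to i\nu(\RR)$ as $y \to \infty$. By monotone convergence it follows that
$$ \int_\RR h(x) \dd x = \lim_{y \to \infty} \pi y \, u(iy) = \frac{\pi \nu(\RR)}{s}. $$
The quantity $\sup_{y>0} u(x+iy)$ is bounded by the Hardy--Littlewood maximal function $Mh(x)$. Hence the set in question is contained in $\{Mh > \frac12\}$. By the maximal inequality its measure is at most $6\pi\nu(\RR)/s$.
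\end{proof}

\end{document}
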